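\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}

\title[A short proof of the Balian-Low theorem]{A short proof of the Balian-Low theorem for nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enstad and van Velthoven recently showed that on a simply connected nilpotent Lie group, no frame or Riesz sequence in the orbit of a smooth vector has the critical density. We give a short proof of their theorem, which applies to every vector whose matrix coefficient lies in the amalgam space $W(L^1)$. The proof keeps the reproducing kernel fixed and varies only the cocycle. Frames and Riesz sequences are then handled together by one Schur estimate, based on amenability.
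\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a nonabelian nilpotent Lie group, connected and simply connected, with center $Z$, and put $G = N/Z$. Consider an irreducible unitary representation $(\rho,\Hc)$ of $N$ whose matrix coefficients are square-integrable over $G$, and let $d_\rho$ be its formal degree. Fix a continuous cross-section $s : G \to N$ with $s(e) = e$ and write $\pi = \rho \circ s$. A vector $\eta \in \Hc$ and a countable set $\Lambda \subseteq G$ determine the \emph{coherent system}
\[
\pi(\Lambda)\eta = \big(\pi(\lambda)\eta\big)_{\lambda \in \Lambda}.
\]
Changing $s$ multiplies these vectors by unimodular scalars, which affects nothing below.

The Beurling densities of $\Lambda$ restrict when such a system can be a frame or a Riesz sequence. The basic result is the following; see \cite[Theorem 5.3]{FGHKR}, and also \cite{CvV} and \cite[Corollary 1.4]{EvV22}. The notation is explained in Section \ref{sec:prelim}.

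\begin{theorem}[\cite{FGHKR}]\label{thm:density}
Assume that $\langle f, \pi(\cdot)\eta\rangle \in W(L^2)$ for all $f \in \Hc$. Then $D^-(\Lambda) \geq d_\rho$ whenever $\pi(\Lambda)\eta$ is a frame for $\Hc$, and $D^+(\Lambda) \leq d_\rho$ whenever it is a Riesz sequence.
\end{theorem}

A Balian-Low theorem states that equality is impossible for well-localized $\eta$. Such theorems were obtained for Gabor systems in \cite{AFK, GOR}, and for homogeneous groups and integrable vectors in \cite{GRRV}. All of these proofs deform the set $\Lambda$. A general nilpotent group has no dilations with which to do so, and this case was settled only recently, for smooth vectors, by Enstad and van Velthoven \cite[Theorem 1.2]{EvV26}. The purpose of this note is to give a short proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\eta \in \Hc$ be a smooth vector or, more generally, a vector with $\langle \eta, \pi(\cdot)\eta\rangle \in W(L^1)$. Let $\Lambda \subseteq G$ be countable.
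\begin{enumerate}[(i)]
\item If $\pi(\Lambda)\eta$ is a frame for $\Hc$, then $D^-(\Lambda) > d_\rho$.
\item If $\pi(\Lambda)\eta$ is a Riesz sequence in $\Hc$, then $D^+(\Lambda) < d_\rho$.
\end{enumerate}
Consequently, $\pi(\Lambda)\eta$ is never a Riesz basis for $\Hc$.
\end{theorem}

We take the overall plan from \cite{EvV26}. Scaling the Kirillov functional of $\rho$ gives representations $\pi_t$ whose formal degree is strictly increasing in $t$. One shows that frames and Riesz sequences persist for $t$ near $1$, and then applies Theorem \ref{thm:density} to $\pi_t$. The difficulty lies in the persistence. In \cite{EvV26} it is derived from three results: the continuity in $t$ of matrix coefficients in the Schwartz topology, proved by induction on the dimension; the smoothness of the canonical dual system, proved by spectral invariance of the Jaffard algebra; and separate norm estimates for mixed frame operators and Gramians.

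None of these is needed here. We replace $\eta$ by a vector $\eta_t$, chosen so that the analysis operator of $\pi_t(\Lambda)\eta_t$ is given by a twisted convolution with a function that does not depend on $t$. Decay is therefore needed only at $t=1$. Continuity in $t$ is needed only in $L^2(G)$, where it follows from the orthogonality relations (Lemma \ref{lem:projection}). The change of cocycle is absorbed by tensoring with an almost invariant vector (Lemma \ref{lem:intertwine}). This transfers the lower frame and Riesz bounds directly, without any dual system.

The tensoring device is not new. It is a form of Fell's absorption principle, and it comes from the spectral theory of magnetic operators. Bellissard \cite{Bel} used tensor products of magnetic translations to compare spectra for nearby magnetic fields. Cornean \cite{Cor} treated irregular point sets in the plane by a localization of which Lemma \ref{lem:intertwine} is an analogue, with the magnetic heat kernel in place of our almost invariant vector. Bellissard's method was applied to Gabor frame bounds in \cite{GRS}.

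Section \ref{sec:prelim} states the classical facts that we use besides Theorem \ref{thm:density}. Section \ref{sec:deformation} introduces the deformed representations, and Section \ref{sec:coherent} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries on nilpotent Lie groups}\label{sec:prelim}

The Lie algebras of $N$ and $Z$ are denoted by $\mathfrak n$ and $\mathfrak z$. We fix a Haar measure $\mu$ on $G$ and write $dx$ for $d\mu(x)$. Inner products are linear in the first variable. Being nilpotent, $G$ is unimodular and amenable. Thus there are unit vectors $\xi_j \in L^2(G)$, namely the normalized indicator functions of a left F\o lner sequence, such that
\begin{equation}\label{eq:amenable}
\lim_{j \to \infty} \| \xi_j(z^{-1}\,\cdot\,) - \xi_j \|_2 = 0, \qquad z \in G.
\end{equation}

\subsection{Induced and square-integrable representations}
Let $\ell \in \mathfrak n^*$, let $\mathfrak m$ be a polarization for $\ell$, and let $\chi_\ell(\exp X) = e^{2\pi i \ell(X)}$ be the corresponding character of $M = \exp \mathfrak m \supseteq Z$. By Kirillov's theory \cite[Chapter 2]{CG}, the representation $\rho_\ell = \ind_M^N \chi_\ell$ is irreducible, and up to equivalence all irreducible representations arise in this way. Given a continuous cross-section $\tau : N/M \to N$, it acts on $L^2(N/M)$ by
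\begin{equation}\label{eq:induced}
\big(\rho_\ell(n) f\big)(v) = \chi_\ell\big(\tau(v)^{-1}\, n\, \tau(n^{-1}v)\big)\, f(n^{-1}v).
\end{equation}
In particular, $Z$ acts by the character $\chi_\ell$.

The formal degree of the square-integrable representation $\rho$ is defined by the orthogonality relations
\begin{equation}\label{eq:ortho}
\| \langle f, \pi(\cdot) g \rangle \|_2 = d_\rho^{-1/2} \|f\| \, \|g\|, \qquad f,g \in \Hc.
\end{equation}
We use the following results of Moore and Wolf \cite[Theorems 1 and 4]{MW}.

\begin{theorem}[\cite{MW}]\label{thm:MW}
The representation $\rho_\ell$ is square-integrable modulo $Z$ precisely when the form $(X,Y) \mapsto \ell([X,Y])$ is nondegenerate on $\mathfrak n/\mathfrak z$. In that case:
\begin{enumerate}[(a)]
\item $\ind_Z^N (\chi_\ell|_Z)$ is equivalent to a direct sum of copies of $\rho_\ell$;
\item $d_{\rho_\ell} = c\, |\Pf(\ell)|$, where $\Pf(\ell)$ is the Pfaffian of this form in a fixed basis and $c>0$ does not depend on $\ell$.
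\end{enumerate}
\end{theorem}

It follows that $\dim G = 2k$ is even, and $k \geq 1$ because $N$ is nonabelian.

\subsection{Amalgam spaces and smooth vectors}\label{sec:amalgam}
Let $Q \subseteq G$ be a compact symmetric neighborhood of $e$. For a continuous function $F$ on $G$, put $F^\sharp(x) = \sup_{q \in Q} |F(xq)|$. We write $F \in W(L^r)$ if $F^\sharp \in L^r(G)$; this condition does not depend on $Q$.

If $\eta$ is a smooth vector of $\rho$, then $|\langle \eta, \pi(x)\eta\rangle|$ decays faster than any power of $|x|$ in exponential coordinates on $G$ \cite[Theorem 4.5.11]{CG}. In these coordinates $\mu$ is Lebesgue measure and the group law is polynomial, so $1+|x| \leq C(1+|xq|)^m$ for some $C,m$ and all $x \in G$, $q \in Q$. Hence $\langle \eta, \pi(\cdot)\eta\rangle \in W(L^1)$.

\subsection{Frames, Riesz sequences and densities}
A family $(g_\lambda)_{\lambda \in \Lambda}$ in $\Hc$ is a \emph{Bessel sequence} if its analysis operator $f \mapsto (\langle f, g_\lambda\rangle)_{\lambda}$ is bounded from $\Hc$ to $\ell^2(\Lambda)$. A Bessel sequence is a \emph{frame} if this operator is bounded below, and a \emph{Riesz sequence} if its adjoint is bounded below. The Beurling densities are
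\[
D^-(\Lambda) = \liminf_{r \to \infty} \inf_{x \in G} \frac{\#(\Lambda \cap xB_r)}{\mu(B_r)}, \qquad
D^+(\Lambda) = \limsup_{r \to \infty} \sup_{x \in G} \frac{\#(\Lambda \cap xB_r)}{\mu(B_r)},
\]
where $B_r$ is the closed ball of radius $r$ about $e$ for a left-invariant Carnot-Carath\'eodory metric. They enter the proof only through Theorem \ref{thm:density}.

\section{Deformation of the representation}\label{sec:deformation}

We may assume that $\rho = \rho_\ell$ acts on $\Hc = L^2(N/M)$ by \eqref{eq:induced}. For $t>0$, the subalgebra $\mathfrak m$ is also a polarization for $t\ell$. As in \cite{EvV26}, we put $\pi_t = \rho_{t\ell} \circ s$. All $\pi_t$ act on $\Hc$, and $\pi_1 = \pi$. Formula \eqref{eq:induced} and dominated convergence give
\begin{equation}\label{eq:strong}
\lim_{t \to 1} \pi_t(x) f = \pi(x) f, \qquad x \in G, \; f \in \Hc.
\end{equation}
By Theorem \ref{thm:MW}, each $\rho_{t\ell}$ is square-integrable modulo $Z$, with formal degree
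\begin{equation}\label{eq:degree}
d_t = t^k d_\rho.
\end{equation}

For every $t \in \R$, define a cocycle $\sigma_t$ on $G$ and unitary operators $L_t(x)$ on $L^2(G)$ by
\[
\sigma_t(x,y) = \chi_{t\ell}\big(s(x)s(y)s(xy)^{-1}\big), \qquad \big(L_t(x)F\big)(xy) = \sigma_t(x,y) F(y).
\]
Then $\sigma_t$ is continuous in $(t,x,y)$, and $\sigma_t = \sigma_1\sigma_{t-1}$. Composition with $s$ identifies the space of $\ind_Z^N(\chi_{t\ell}|_Z)$ with $L^2(G)$, and turns the action of $s(x)$ into $L_t(x)$. In particular,
\[
L_t(x)L_t(y) = \sigma_t(x,y)L_t(xy).
\]
For $t>0$ the same relation holds for $\pi_t$, and $L_t$ is a direct sum of copies of $\pi_t$ by Theorem \ref{thm:MW}(a).

Fix a unit vector $\eta \in \Hc$. For $t>0$, put
\[
V_t f = d_t^{1/2} \langle f, \pi_t(\cdot)\eta\rangle, \qquad P_t = V_tV_t^*, \qquad p_t = d_t^{1/2} V_t\eta.
\]
The map $V_t : \Hc \to L^2(G)$ is an isometry by \eqref{eq:ortho}, and it satisfies $V_t\pi_t(x) = L_t(x)V_t$. Therefore $P_t$ is the orthogonal projection onto its range, and
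\[
(P_tF)(x) = d_t^{1/2}\langle F, V_t\pi_t(x)\eta\rangle = \langle F, L_t(x)p_t\rangle.
\]
We now freeze the kernel at $p := p_1 = d_\rho \langle \eta, \pi(\cdot)\eta\rangle$ and define
\begin{equation}\label{eq:R}
(R_tF)(x) = \langle F, L_t(x)p\rangle = \int_G F(xz)\, \overline{\sigma_t(x,z)\, p(z)} \, dz, \qquad F \in L^2(G).
\end{equation}
Note that $R_1 = P_1$, and that $|p(x^{-1})| = |p(x)|$.

\begin{lemma}\label{lem:projection}
The operators $R_t$ are bounded on $L^2(G)$, and $\|R_t - P_t\| \to 0$ as $t \to 1$.
\end{lemma}

\begin{proof}
Let $F, h \in L^2(G)$ have components $f_j, h_j \in \Hc$ in the decomposition of $L_t$ into copies of $\pi_t$. The orthogonality relations and the Cauchy-Schwarz inequality give
\[
\| \langle F, L_t(\cdot)h\rangle \|_2 \leq \sum_j \| \langle f_j, \pi_t(\cdot)h_j\rangle \|_2 = d_t^{-1/2} \sum_j \|f_j\|\,\|h_j\| \leq d_t^{-1/2}\|F\|_2\|h\|_2.
\]
Taking $h = p - p_t$ shows that $\|R_t - P_t\| \leq d_t^{-1/2}\|p - p_t\|_2$. As $t \to 1$, we have $p_t \to p$ pointwise by \eqref{eq:strong}, while $\|p_t\|_2^2 = d_t \to d_1 = \|p\|_2^2$. Pointwise convergence together with convergence of the norms implies convergence in $L^2(G)$.
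\end{proof}

\section{Coherent systems}\label{sec:coherent}

We keep the notation of Section \ref{sec:deformation}. In Sections \ref{sec:sampling} and \ref{sec:stability} we assume in addition that $p \in W(L^1)$ and that $\pi(\Lambda)\eta$ is a Bessel sequence.

\subsection{Sampling operators}\label{sec:sampling}
Choose $Q$ so small that $|\langle \eta, \pi(q)\eta\rangle| \geq 1/2$ for $q \in Q$. The Bessel inequality for the vectors $\pi(x)\eta$ shows that $\kappa := \sup_x \#(\Lambda \cap xQ)$ is finite. Since $|p(\lambda^{-1}y)| = |p(y^{-1}\lambda)| \leq p^\sharp(y^{-1}x)$ for $x \in \lambda Q$, averaging over $\lambda Q$ gives
\begin{equation}\label{eq:beta}
\beta := \sup_{y \in G} \sum_{\lambda \in \Lambda} |p(\lambda^{-1}y)| \leq \frac{\kappa}{\mu(Q)} \|p^\sharp\|_1 < \infty.
\end{equation}
By Schur's test, the operator $T_t : L^2(G) \to \ell^2(\Lambda)$ and its adjoint, given by
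\[
T_tF = (R_tF)|_\Lambda, \qquad T_t^*c = \sum_{\lambda \in \Lambda} c_\lambda L_t(\lambda)p,
\]
have norm at most $b := (\beta\|p\|_1)^{1/2}$ for all $t>0$.

The deformed vector is $\eta_t := V_t^*p$. It satisfies
\begin{equation}\label{eq:window}
\langle f, \pi_t(x)\eta_t\rangle = \langle V_tf, L_t(x)p\rangle = (R_tV_tf)(x), \qquad f \in \Hc, \; x \in G.
\end{equation}
Hence $\pi_t(\Lambda)\eta_t$ is a Bessel sequence with analysis operator $T_tV_t$. For $t=1$ we have $\eta_1 = d_\rho^{1/2}\eta$. Moreover $T_1 = T_1P_1$, because $R_1 = P_1$.

\subsection{Deformation of frames and Riesz sequences}\label{sec:stability}
Put $\Kc = L^2(G)$. An operator between scalar $L^2$-spaces acts on $\Kc$-valued functions coordinatewise, with respect to an orthonormal basis of $\Kc$. We denote this extension by the same letter. Summing over the coordinates shows that operator norms, and inequalities of the form $\|AF\| \geq a\|BF\|$, carry over to the extensions.

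The next lemma is the main step of the proof.

\begin{lemma}\label{lem:intertwine}
Let $\varepsilon>0$. For every $t$ close enough to $1$ there are isometries $L^2(G) \to L^2(G;\Kc)$ and $\ell^2(\Lambda) \to \ell^2(\Lambda;\Kc)$, both denoted by $J$, such that
\[
\|P_1J - JP_t\| \leq \varepsilon, \qquad \|T_1J - JT_t\| \leq \varepsilon, \qquad \|T_1^*J - JT_t^*\| \leq \varepsilon.
\]
\end{lemma}

\begin{proof}
Let $\delta>0$. For a unit vector $\xi \in \Kc$, put
\[
r_t(z) = |p(z)| \, \|L_{t-1}(z)\xi - \xi\| \leq 2|p(z)|.
\]
Since $L_0$ is ordinary left translation, \eqref{eq:amenable} and dominated convergence allow us to fix $\xi$ with $\|r_1\|_1 < \delta$. For each $z$ we have $L_{t-1}(z)\xi \to L_0(z)\xi$ as $t \to 1$. By dominated convergence again, $\|r_t\|_1 < \delta$ for all $t$ near $1$.

Fix such a $t$. The unit vectors $u_x = L_{t-1}(x)\xi$ define isometries
\[
(JF)(x) = F(x)u_x, \qquad (Jc)_\lambda = c_\lambda u_\lambda.
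\]
Since $\sigma_{t-1}(x,z)u_{xz} = L_{t-1}(x)L_{t-1}(z)\xi$, we have
\begin{equation}\label{eq:key}
\|\sigma_{t-1}(x,z)u_{xz} - u_x\| = \|L_{t-1}(z)\xi - \xi\|, \qquad x,z \in G.
\end{equation}
For $F \in L^2(G)$ and finitely supported $c$, formula \eqref{eq:R} and the identity $\sigma_t = \sigma_1\sigma_{t-1}$ give
\begin{align*}
(R_1JF - JR_tF)(x) &= \int_G F(xz)\, \overline{\sigma_t(x,z)\,p(z)}\, \big(\sigma_{t-1}(x,z)u_{xz} - u_x\big) \, dz, \\
(T_1^*Jc - JT_t^*c)(y) &= \sum_{\lambda \in \Lambda} c_\lambda\, \sigma_1(\lambda,\lambda^{-1}y)\,p(\lambda^{-1}y)\, \big(u_\lambda - \sigma_{t-1}(\lambda,\lambda^{-1}y)u_y\big).
\end{align*}
By \eqref{eq:key}, the norms in $\Kc$ of these two vectors are at most
\[
\int_G r_t(x^{-1}y)\,|F(y)| \, dy \qquad \text{and} \qquad \sum_{\lambda \in \Lambda} r_t(\lambda^{-1}y)\,|c_\lambda|,
\]
respectively. Restricting the first bound to $x \in \Lambda$ gives a bound for $T_1JF - JT_tF$.

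The integral of $r_t(x^{-1}y)$ in either variable is less than $\delta$, and its sum over $x \in \Lambda$ is at most $2\beta$ by \eqref{eq:beta}. Schur's test therefore yields
\[
\|R_1J - JR_t\| \leq \delta, \qquad \|T_1J - JT_t\| \leq (2\beta\delta)^{1/2}, \qquad \|T_1^*J - JT_t^*\| \leq (2\beta\delta)^{1/2}.
\]
Finally, $R_1 = P_1$, so $\|P_1J - JP_t\| \leq \delta + \|R_t - P_t\|$. The claim follows from Lemma \ref{lem:projection} on choosing $\delta$ small and then $t$ close to $1$.
\end{proof}

\begin{theorem}\label{thm:stability}
If $\pi(\Lambda)\eta$ is a frame (respectively, a Riesz sequence), then so is $\pi_t(\Lambda)\eta_t$ for every $t$ close enough to $1$.
\end{theorem}

\begin{proof}
Only the lower bounds remain to be shown. In each case below, $J$ is given by Lemma \ref{lem:intertwine}, with $\varepsilon$ so small that the final expression is positive.

Suppose that $\pi(\Lambda)\eta$ is a frame, so that $T_1V_1$ is bounded below by some $a>0$. Since $T_1 = T_1V_1V_1^*$, we have $\|T_1F\| \geq a\|V_1^*F\| = a\|P_1F\|$ for all $F \in L^2(G)$, and hence for all $F \in L^2(G;\Kc)$. Let $f \in \Hc$ be a unit vector and put $F = V_tf$, so that $\|JP_tF\| = 1$. Then
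\[
\|T_tV_tf\| = \|JT_tF\| \geq \|T_1JF\| - \varepsilon \geq a\|P_1JF\| - \varepsilon \geq a(1-\varepsilon) - \varepsilon.
\]

Suppose that $\pi(\Lambda)\eta$ is a Riesz sequence. Then there is $a>0$ with $\|P_1T_1^*c\| = \|V_1^*T_1^*c\| \geq a\|c\|$ for all $c \in \ell^2(\Lambda)$, and the inequality $\|P_1T_1^*c\| \geq a\|c\|$ extends to $\ell^2(\Lambda;\Kc)$. For a unit vector $c \in \ell^2(\Lambda)$, we obtain
\[
\|V_t^*T_t^*c\| = \|JP_tT_t^*c\| \geq \|P_1JT_t^*c\| - b\varepsilon \geq \|P_1T_1^*Jc\| - (b+1)\varepsilon \geq a - (b+1)\varepsilon. \qedhere
\]
\end{proof}

\subsection{Strict density conditions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:amalgam}, smooth vectors satisfy the $W(L^1)$ hypothesis. Suppose that $\pi(\Lambda)\eta$ is a frame or a Riesz sequence. The case $\Lambda = \emptyset$ is trivial. Otherwise $\eta \neq 0$, and we normalize $\|\eta\| = 1$, so that the assumptions of this section hold.

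We first check the hypothesis of Theorem \ref{thm:density} for $\pi_t$ and $\eta_t$. Let $f \in \Hc$ and $F = V_tf$. By \eqref{eq:window} and \eqref{eq:R}, for $x \in G$ and $q \in Q$,
\[
|\langle f, \pi_t(xq)\eta_t\rangle| \leq \int_G |F(y)|\,|p(y^{-1}xq)| \, dy \leq (|F| * p^\sharp)(x).
\]
Since $F \in L^2(G)$ and $p^\sharp \in L^1(G)$, Young's inequality gives $\langle f, \pi_t(\cdot)\eta_t\rangle \in W(L^2)$.

(i) By Theorem \ref{thm:stability}, the system $\pi_t(\Lambda)\eta_t$ is a frame for some $t>1$. Theorem \ref{thm:density} and \eqref{eq:degree} give $D^-(\Lambda) \geq t^kd_\rho > d_\rho$.

(ii) Likewise, $\pi_t(\Lambda)\eta_t$ is a Riesz sequence for some $t \in (0,1)$, and so $D^+(\Lambda) \leq t^kd_\rho < d_\rho$.

A Riesz basis would satisfy both (i) and (ii), contradicting $D^-(\Lambda) \leq D^+(\Lambda)$.
\end{proof}

\section*{Tool and computational resource disclosure}
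This note, including its proofs, was written by a large language model. It has not been refereed.

\end{document}
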